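\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\size}{\mathrm{size}}
\newcommand{\fw}{\mathrm{fw}}
\newcommand{\fc}{\mathrm{fc}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\parag}[1]{\medskip\noindent{\bf #1}}

\title{\bf Maximum Entropy Distributions:\\ When Counting Implies Optimization}
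\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A maximum entropy distribution on an exponentially large support is usually computed with the help of a counting oracle, which evaluates its partition function. This is known to take polynomial time if the marginal vector lies well inside the marginal polytope (Singh and Vishnoi), or if the facets of the polytope have small coefficients (Straszak and Vishnoi). These results leave two questions: {\em Does a counting oracle always suffice?} And if not: {\em For which polytopes does it suffice?}

We answer both. There are supports in $\{0,1\}^m$ for which every randomized algorithm with an exact counting oracle needs time $2^{\Omega(m)}$, even to estimate the maximum entropy within $m/20$. The same exponential bound holds for linear optimization. We then classify all lattice polytopes, allowing the support to be the lattice points of a polynomial dilate. With exact counting, the problem takes polynomial time if and only if the {\em facet width}, a lattice invariant, is polynomially bounded. The algorithm works even when every good dual solution is exponentially long. With approximate counting, and for full-dimensional polytopes, it takes polynomial time if and only if the facet coefficients are polynomially bounded.
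\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

Let $\cF\subseteq\{0,\dots,d\}^m$ be a nonempty set with convex hull $P$. Let $p$ be a {\em prior} that gives each $\alpha\in\cF$ an integer weight $1\le p_\alpha\le 2^L$. For a marginal vector $\theta\in P$, the maximum entropy (max-entropy) distribution $q^\star$ is the solution of
\begin{equation}\label{eq:primal}
g(\theta):=\max\Big\{\cE(q):\ q\ge0,\ \sum_{\alpha\in\cF}q_\alpha=1,\ \sum_{\alpha\in\cF}q_\alpha\alpha=\theta\Big\},
\qquad \cE(q):=\sum_{\alpha\in\cF}q_\alpha\log\frac{p_\alpha}{q_\alpha}.
\end{equation}
The dual program has only $m$ variables:
\begin{equation}\label{eq:dual}
g(\theta)=\inf_{y\in\R^m}h_\theta(y),\qquad h_\theta(y):=\log\sum_{\alpha\in\cF}p_\alpha e^{\ip{y}{\alpha-\theta}}.
\end{equation}
If $y$ is nearly optimal, then the distribution $q^y_\alpha\propto p_\alpha e^{\ip y\alpha}$ is close to $q^\star$.

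In algorithmic applications, such as the traveling salesman problem \cite{AGMOS,KKO} and determinant maximization \cite{Det}, the support is too large to list. One has instead a {\em counting oracle} for the partition function
\[
Z_p(x):=\sum_{\alpha\in\cF}p_\alpha x^\alpha,\qquad x^\alpha:=\prod_i x_i^{\alpha_i}.
\]
The oracle is exact for spanning trees and approximate for bipartite perfect matchings \cite{JSV}. The basic question, raised by Singh and Vishnoi \cite{SV14}, is whether such an oracle is enough to solve \eqref{eq:primal} in polynomial time.

\paragraph{Sufficient conditions.}
Singh and Vishnoi proved that it is enough if $\theta$ is at inverse polynomial distance from the boundary of $P$. Straszak and Vishnoi \cite{SV19} removed the condition on $\theta$ for polytopes described by inequalities with polynomially bounded integer coefficients. Both proofs show that some nearly optimal $y$ has polynomial norm. The point $(e^{y_1},\dots,e^{y_m})$ can then be written down and passed to the oracle. Leake and Vishnoi \cite{LV} follow the same plan for continuous supports.

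\paragraph{Obstructions.}
This plan can fail, because all nearly optimal dual solutions may be exponentially long \cite{SV19,FR}. That is an obstruction to one method and does not make the problem hard. For instance, explicitly listed supports can be handled in polynomial time regardless \cite{BLNW}. An exact oracle also permits interpolation and cancellation, and so reveals information about points far from those queried. As far as we know, it was open whether some other algorithm works for every polytope.

We show that none does, and we identify the polytopes for which an algorithm exists. The answer depends on the oracle. For approximate counting, the sufficient condition of \cite{SV19} turns out to be necessary. For exact counting it is not necessary, and a weaker condition that does not depend on the choice of lattice basis takes its place.

\section{Our results}\label{sec:results}

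We first fix the model. A query is a point $x\in\Q^m_{>0}$, and $\size(x)$ is the total number of binary digits of its numerators and denominators.
\begin{itemize}
\item An {\em exact} oracle returns $Z_p(x)$, at cost $\size(x)$.
\item An {\em approximate} oracle also receives an integer $u\ge1$. It returns any number within a factor $1\pm1/u$ of $Z_p(x)$, at cost $\size(x)+u$.
\end{itemize}
The {\em cost} of an algorithm is the worst-case total cost of its queries, and it is counted in the running time. Our lower bounds concern the cost alone. They hold for randomized algorithms that succeed with probability $2/3$ and have unlimited computation. Partial derivatives of $Z_p$, and its values at other rational points, can be interpolated from $md+1$ exact queries, so allowing these would change nothing essential.

To {\em estimate the entropy} means to output $g(\theta)$ within additive error $1/2$. To {\em fit the distribution} means to output $y$ with $\TV(q^y,q^\star)\le1/10$, where $\TV$ is total variation distance. Logarithms are natural and $\|\cdot\|$ is the Euclidean norm.

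\subsection{Exact counting and facet width}

\begin{definition}[Facet width and depth]\label{def:fw}
Let $P\subseteq\R^m$ be a lattice polytope, that is, one with integer vertices. The {\em slack} of a facet $F$ is the affine function $s_F$ on $\aff(P)$ that vanishes on $F$, is nonnegative on $P$, and maps $\aff(P)\cap\Z^m$ onto $\Z$. The {\em facet width} of $P$ is
\[
\fw(P):=\max_F\ \max_{x\in P}s_F(x).
\]
A point $\theta\in P$ has {\em depth} at least $\eta$ if $s_F(\theta)\ge\eta\max_Ps_F$ for every facet $F$.
\end{definition}

Facet width is a standard notion for lattice polytopes; those of facet width one are the compressed polytopes \cite{Sul}. It is a lattice counterpart of the Euclidean facet gap of \cite{BLNW}. For full-dimensional $P$, the {\em unary facet complexity} $\fc(P)$ of \cite{SV19} is the largest absolute value of an entry of a primitive integer facet normal. If $P\subseteq[0,d]^m$, then $\fw(P)\le md\cdot\fc(P)$. For a positive integer $k$ we have $\fw(kP)=k\cdot\fw(P)$ and $\fc(kP)=\fc(P)$.

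\begin{theorem}[Algorithm -- Simplified; see Theorem~\ref{thm:upper}]\label{thm:upper-s}
Let $\theta$ have depth at least $\eta\ge0$. With an exact oracle, an $\eps$-optimal solution of \eqref{eq:dual} and its value can be computed deterministically in time polynomial in $m$, $d$, $L$, $\log\frac1\eps$, the encoding length of $\theta$, and
\[
\min\{\fw(P),\,1/\eta\}.
\]
\end{theorem}

This contains the exact-oracle algorithms of both \cite{SV14} and \cite{SV19}. The full version also solves, for arbitrary priors, the instances with exponentially long dual solutions constructed in \cite{SV19}.

Our main result is that the parameter in Theorem~\ref{thm:upper-s} is the right one for {\em every} polytope.

\begin{theorem}[Lower bound -- Simplified; see Theorem~\ref{thm:lower}]\label{thm:lower-s}
Let $P\subseteq[0,d]^m$ be any lattice polytope of dimension at least two, let $k\ge2m$, and let the support be $kP\cap\Z^m$. For marginal vectors of depth at least $\eta$, where $0\le\eta\le1/\poly(m,k,d)$, estimating the entropy and fitting the distribution each require cost
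\[
\min\{\fw(P),\,1/\eta\}\big/\poly(m,k,d)
\]
with an exact oracle. This holds for $L=\poly(m,k,d)$, and even if the algorithm knows $P$.
\end{theorem}

The dilation supplies enough lattice points. Some such provision is needed, since a prior on a known support of polynomial size can simply be interpolated.

\subsection{Approximate counting and facet complexity}

\begin{theorem}[Approximate oracles -- Simplified; see Theorem~\ref{thm:approx}]\label{thm:approx-s}
Let $P\subseteq[0,d]^m$ be any full-dimensional lattice polytope, $m\ge2$. For some $k,L\le\poly(m,d)$, estimating the entropy on $kP\cap\Z^m$ with an approximate oracle requires cost $\fc(P)^{1/3}/\poly(m,d)$.
\end{theorem}

Together with the upper bounds, this gives a complete classification.

\begin{corollary}[Classification]\label{cor:class}
Let $P_m\subseteq[0,\poly(m)]^m$ be a sequence of full-dimensional lattice polytopes. Consider the problem of estimating the entropy for priors on $kP_m\cap\Z^m$, given $\theta\in kP_m$ in binary and $m,k,L$ in unary.
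\begin{enumerate}
\item With an exact oracle, it is solvable in polynomial time if and only if $\fw(P_m)\le\poly(m)$.
\item With an approximate oracle, it is solvable in polynomial time if and only if $\fc(P_m)\le\poly(m)$.
\end{enumerate}
The algorithms are deterministic, and the impossibility statements allow randomness.
\end{corollary}

The two conditions differ. Consider a simplex with the facet
\[
\conv\{0,\ 2e_1+e_2,\ 2e_2+e_3,\ \dots,\ 2e_{m-1}+e_m\},
\]
whose normal is $(1,-2,4,\dots,(-2)^{m-1})$. If the last vertex is $e_1$, the simplex is unimodular, so $\fw=1$ and $\fc\ge2^{m-1}$. Exact counting then suffices, and approximate counting does not. If the last vertex is $e_m$, then $\fw\ge2^{m-1}$ and neither suffices.

\subsection{Counting does not imply optimization in the 0-1 regime}

The original setting of \cite{SV14} has $\cF\subseteq\{0,1\}^m$ and $p\equiv1$. The lower bound persists there, with no weights and no dilation.

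\begin{theorem}[0-1 supports -- Simplified; see Theorem~\ref{thm:01}]\label{thm:01-s}
Given an exact oracle for an unknown set $\cF\subseteq\{0,1\}^m$ with $p\equiv1$, each of the following requires cost $2^{\Omega(m)}$:
\begin{enumerate}
\item approximating $g(\theta)$ within $m/20$, or fitting the distribution, when $\theta=(\frac12,\dots,\frac12)$ is promised to lie in $\conv(\cF)$;
\item deciding whether $(\frac12,\dots,\frac12)\in\conv(\cF)$;
\item maximizing over $\cF$ a fixed linear function with $O(m)$-bit coefficients.
\end{enumerate}
\end{theorem}

It is remarked in \cite{SV14} that a counting oracle is a stronger requirement than a separation oracle. Part 2 shows that, for arbitrary 0-1 polytopes, separation does not reduce to counting in polynomial time. Part 3 bears on algebraic algorithms such as that of \cite{MVV}, which optimize a weight vector $w$ by substituting $x_i=t^{w_i}$ and so take pseudopolynomial time. Our bound is linear in $\|w\|_\infty$. Hence no method that uses the generating polynomial only as a black box can remove this dependence.

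\paragraph{Scope.}
These lower bounds are unconditional, but they are oracle bounds. For approximate counting, Appendix~\ref{app:np} gives an explicit family on which the problem is NP-hard. We do not settle the case where $Z_p$ is given by an arithmetic circuit. Linear optimization is then a special case of the degree problem for straight-line programs \cite{ABKM}.

\section{Technical overview}

\parag{Theorem~\ref{thm:upper-s} -- previous work and proof overview.}
Straszak and Vishnoi write a dual solution as a nonnegative combination of facet normals and truncate the coefficients. They then bound the norm of the result. Their argument also bounds the {\em oscillation} of $\ip y\cdot$ on $P$, in terms of the facet width. On a thin polytope the oscillation can be small while $\|y\|$ is exponential, so that the query $(e^{y_1},\dots,e^{y_m})$ is too long.

We never make that query. The moments of $\ip y{\alpha-\theta}$ can be interpolated exactly from queries whose size is logarithmic in $\|y\|$. We therefore replace the exponential in \eqref{eq:dual} by its Taylor polynomial of even degree. The new objective is convex and can be evaluated exactly, and its minimizers nearly minimize $h_\theta$. Evaluating a partition function from low-order Taylor coefficients is a familiar idea; see \cite{Bar}.

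\parag{Theorem~\ref{thm:lower-s} -- proof overview.}
Take a facet whose slack reaches $W=\fw(P)$. The proof has three steps.
\begin{enumerate}
\item[(a)] Find $W$ lattice points with distinct slacks, close to a point $\nu$ inside the dilated facet.
\item[(b)] Given short queries, find a signed sum of the corresponding monomials that vanishes at all of them. This is the pigeonhole argument of Siegel's lemma. Multiply the sum by a monomial so that its term of least slack becomes $x^\nu$. All other terms then lie off the facet.
\item[(c)] Add a multiple of this polynomial to $Z_p$. The answers do not change. The weight of $\nu$ does, and this affects the max-entropy distribution for $\theta$ near the facet. The changes off the facet are hidden by random weights.
\end{enumerate}
The translation in (b) is the key step. It puts the visible change at the same point $\nu$ whatever the queries are. Hiding a short kernel vector in wide uniform noise is a device known from streaming lower bounds \cite{LNW}.

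\parag{Theorem~\ref{thm:approx-s} -- proof overview.}
If $\fc(P)$ is large and $\fw(P)$ is not, then $P$ is thin.We place a discrete Gaussian bump in the polytope and move it along the thin direction. This is a long move relative to $P$ and a tiny one in Euclidean distance. Poisson summation, used as in lattice smoothing \cite{MR}, shows that short queries barely notice it.

\parag{Theorem~\ref{thm:01-s} -- proof overview.}
The support is a random set of pairs $a<b$ of $n$-bit integers, perhaps with two hidden pairs on the diagonal. (The convex hull of all pairs $a\le b$ is the orbisack of \cite{KL}.) Coefficients in $\{0,1\}$ leave no room for wide noise. We use instead a telescoping entropy argument, in the spirit of lower bounds for the augmented indexing problem \cite{MNSW}. It shows that most rows hide their diagonal entry, and concentration makes this true for all lists of short queries at once.

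\section{Proof of the upper bound}\label{sec:upper}

We use the following standard facts, together with the duality \eqref{eq:dual}; see \cite[Section~5]{SV19}.

\begin{fact}[Primal and dual gaps]\label{fact:gap}
For $\theta\in P$ we have $0\le g(\theta)\le\log\sum_\alpha p_\alpha$. For every $y\in\R^m$ and every $q$ feasible for \eqref{eq:primal},
\[
2\,\TV(q^y,q^\star)^2\le h_\theta(y)-g(\theta),\qquad 2\,\TV(q,q^\star)^2\le g(\theta)-\cE(q).
\]
\end{fact}
\begin{proof}
Since $p\ge1$, we have $\cE\ge0$, and $g(\theta)\le h_\theta(0)$. Feasibility gives $\KL(q,q^y)=h_\theta(y)-\cE(q)$. Pinsker's inequality with $q=q^\star$ yields the first bound. For the second, apply Pinsker's inequality to $q$ and let $y$ run through a minimizing sequence, so that $q^y\to q^\star$.
\end{proof}

\begin{fact}[Ellipsoid method {\cite[Theorem 4.3.13]{GLS}}]\label{fact:gls}
Given rationals $\varrho,\delta>0$ and an evaluation oracle for a convex function $\Phi:\R^m\to\R$, one can find a rational $y$ with $\Phi(y)\le\min_{\|z\|\le\varrho}\Phi(z)+\delta$. The time is polynomial in $m$ and in the encoding lengths of $\varrho$, $\delta$ and the oracle's answers.
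\end{fact}

\begin{theorem}[Computability from an exact oracle]\label{thm:upper}
Let $\cF\subseteq\{0,\dots,d\}^m$, let $\theta\in P=\conv(\cF)$ be rational, and let $\omega\ge1$ be an integer. Suppose that every facet $F$ of $P$ has an affine function $s$ that vanishes on $F$ and satisfies
\begin{equation}\label{eq:omega}
s(\alpha)\ge1\ \text{ for all }\alpha\in\cF\setminus F,\qquad \max_Ps\le\omega\cdot\max\{1,s(\theta)\}.
\end{equation}
There is a deterministic algorithm that, given $m,d,L,\omega,\theta$, a number $\eps\in(0,1]$ and an exact oracle, outputs $g(\theta)$ within $\eps$ and a rational $y$ with $h_\theta(y)\le g(\theta)+\eps$. In particular $\TV(q^y,q^\star)\le\sqrt{\eps/2}$. The running time is polynomial in $m,d,L,\omega,\log\frac1\eps$ and the encoding length of $\theta$.
\end{theorem}

The choice $s=s_F$ satisfies \eqref{eq:omega} with $\omega=\lceil\min\{\fw(P),1/\eta\}\rceil$, which gives Theorem~\ref{thm:upper-s}. The support in the lower bound of \cite{SV19} is the vertex set of a pyramid over a parallelepiped. Each slack takes only two values on it, so $\omega=1$ there.

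Throughout this section $Z:=\sum_\alpha p_\alpha$. The first lemma combines the truncation argument of \cite{SV19} with the interior bound of \cite{SV14}, in a form that does not refer to a norm.

\begin{lemma}[Small oscillation]\label{lem:osc}
Assume \eqref{eq:omega}, let $\Delta\ge\log Z$, and put $R:=m\omega\Delta$. There is a vector $y^\circ$ with
\[
h_\theta(y^\circ)\le g(\theta)+2Ze^{-\Delta},\qquad \max_{\alpha\in\cF}|\ip{y^\circ}{\alpha-\theta}|\le R,\qquad \|y^\circ\|\le R(md)^m.
\]
\end{lemma}
\begin{proof}
If $P$ is a point, take $y^\circ=0$. Otherwise let $n=\dim P$. Since $h_\theta(0)=\log Z$, we can choose $y$ with
\[
h_\theta(y)\le\min\{g(\theta)+Ze^{-\Delta},\ \log Z\}.
\]
Let $v$ be a vertex maximizing $\ip y\cdot$. By Farkas' lemma and Carath\'eodory's theorem,
\[
\ip y{v-x}=\sum_{i=1}^n\beta_is_i(x)\quad\text{on }\aff(P),
\]
where $\beta_i\ge0$ and the $s_i$ are the functions from \eqref{eq:omega} for facets containing $v$. Therefore
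\begin{equation}\label{eq:split}
h_\theta(y)=\sum_i\beta_is_i(\theta)+\log\sum_\alpha p_\alpha e^{-\sum_i\beta_is_i(\alpha)}.
\end{equation}
The sum inside the logarithm is at least $p_v\ge1$. Hence $\beta_is_i(\theta)\le\log Z\le\Delta$ for each $i$.

Put $\beta_i'=\min\{\beta_i,\Delta\}$. Let $y^\circ$ be the vector parallel to $\aff(P)$ with $\ip{y^\circ}{v-x}=\sum_i\beta'_is_i(x)$ on $\aff(P)$. Replacing $\beta$ by $\beta'$ does not increase the first term of \eqref{eq:split}. The summand of $\alpha$ in the second term changes only if $s_i(\alpha)\ge1$ for some $i$ with $\beta'_i=\Delta$, and it then becomes at most $p_\alpha e^{-\Delta}$. A sum that was at least $1$ thus grows by at most $Ze^{-\Delta}$. This proves the first claim.

We have $\beta_i'\max\{1,s_i(\theta)\}\le\Delta$, so \eqref{eq:omega} gives $0\le\sum_i\beta_i's_i\le R$ on $P$. Thus $\ip{y^\circ}\cdot$ varies by at most $R$ over $P$, which proves the second claim.

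Finally, let the columns of $A$ be $n$ linearly independent differences of points of $\cF$. Then $\det(A^\top A)\ge1$ and every singular value of $A$ is at most $md$. So the least singular value is at least $(md)^{-(m-1)}$. Since $y^\circ$ lies in the range of $A$ and $\|A^\top y^\circ\|\le\sqrt mR$, the third claim follows.
\end{proof}

For even $K\ge2$ define
\[
E_K(u):=\sum_{j=0}^K\frac{u^j}{j!},\qquad \Phi(y):=\sum_{\alpha\in\cF}p_\alpha E_K(\ip y{\alpha-\theta}).
\]

\begin{lemma}[Taylor objective]\label{lem:taylor}
The following hold.
\begin{enumerate}
\item $E_K$ is positive and convex on $\R$, and $E_K(u)\ge e^u$ for $u\le0$.
\item If $|u|\le K/6$, then $|E_K(u)-e^u|\le2^{-K}$.
\item For rational $y$, the value $\Phi(y)$ can be computed exactly, in time polynomial in $m,d,L,K$ and the encoding lengths of $y$ and $\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $u\le0$, the Lagrange remainder $e^u-E_K(u)=e^\xi u^{K+1}/(K+1)!$ is nonpositive. Positivity on $\R$ follows, and then $E_K''=E_{K-2}>0$. For part 2, the error is at most $\sum_{j>K}(e|u|/j)^j\le\sum_{j>K}2^{-j}$.

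For part 3, consider the univariate polynomial
\[
A(t):=Z_p\big(E_K(ty_1),\dots,E_K(ty_m)\big),
\]
of degree at most $mdK$. For $t=0,1,\dots,mdK$ the arguments are positive rationals of polynomial size. So we can query these values and interpolate $A$. As formal power series,
\[
E_K(-t\ip y\theta)\,A(t)\equiv\sum_\alpha p_\alpha e^{t\ip y{\alpha-\theta}}\pmod{t^{K+1}}.
\]
Hence $\Phi(y)$ is the sum of the coefficients of $1,t,\dots,t^K$ on the left.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Query $Z=Z_p(1,\dots,1)$. Set
\[
\Delta=\lceil\log_2(16Z/\eps)\rceil,\qquad R=m\omega\Delta,\qquad K=6R.
\]
These are polynomially bounded because $Z\le2^L(d+1)^m$. Also $2^{-K}Z\le e^{-\Delta}Z\le\eps/16$.

By Lemma~\ref{lem:taylor}, $\Phi$ is convex and can be evaluated in polynomial time. Apply Fact~\ref{fact:gls} with $\varrho=R(md)^m$ and $\delta=\eps/16$, and call the result $y$. Write $g=g(\theta)$ and recall that $1\le e^g\le Z$. With $y^\circ$ from Lemma~\ref{lem:osc}, part 2 of Lemma~\ref{lem:taylor} gives
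\begin{equation}\label{eq:phiup}
\Phi(y)\le\Phi(y^\circ)+\frac\eps{16}\le e^{h_\theta(y^\circ)}+\frac\eps8\le e^{g+\eps/8}+\frac\eps8\le e^{g+\eps/4}\le2Z.
\end{equation}

We claim that $\ip y{\alpha-\theta}\le R$ for every $\alpha\in\cF$. All terms of $\Phi$ are positive and $E_K$ increases on $[0,\infty)$. So a violation would give $\Phi(y)\ge E_K(R)\ge e^R-1\ge16Z-1$, contradicting \eqref{eq:phiup}.

By parts 1 and 2 of Lemma~\ref{lem:taylor}, $e^u\le E_K(u)+2^{-K}$ for all $u\le R$. Consequently
\[
e^g\le e^{h_\theta(y)}\le\Phi(y)+\frac\eps{16}\le e^{g+\eps/2}.
\]
Thus $y$ is $\eps$-optimal. This chain and \eqref{eq:phiup} also give $|\log\Phi(y)-g|\le\eps/4$.
\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

\begin{theorem}[Lower bound for every polytope]\label{thm:lower}
Let $P\subseteq[0,d]^m$ be a lattice polytope of dimension $n\ge2$. Let $k\ge2n$ and $1\le N\le\fw(P)$ be integers, and put $D=kd$ and $\cF=kP\cap\Z^m$. There is a point $\theta\in kP$, of encoding length $\poly(m,D)$ and depth $\Omega(1/(m^2kDN))$, with the following property. Any algorithm with an exact oracle that estimates the entropy at $\theta$, or fits the distribution at $\theta$, for all priors on $\cF$ with $L=O(mD)$, has cost at least
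\[
\frac N{2D}.
\]
\end{theorem}

Theorem~\ref{thm:lower-s} follows by taking the largest $N$ that the depth allows. We start with two elementary facts.

\begin{fact}[Short queries have few answers]\label{fact:few}
Fix queries of total size at most $B$. Consider the polynomials with coefficients in $\{0,1\}$ and degree at most $D$ in each variable. Their vectors of values at these queries take at most $2^{2DB}$ values.
\end{fact}
\begin{proof}
Let $x_i=a_i/b_i$ be a query. A value at $x$, multiplied by $\prod_ib_i^D$, is a nonnegative integer. It is at most
\[
(D+1)^m\prod_i\max\{a_i,b_i\}^D\le2^{mD+D\,\size(x)}<2^{2D\,\size(x)},
\]
because $\size(x)\ge2m$. Now multiply over the queries.
\end{proof}

\begin{fact}[Largest simplex]\label{fact:simplex}
Let $\Sigma$ be a simplex of largest volume spanned by vertices of an $n$-dimensional polytope $P$. The barycentric coordinates of any $x\in P$ with respect to $\Sigma$ lie in $[-1,1]$. The barycenter of $\Sigma$ has depth at least $1/(n+1)$ in $P$.
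\end{fact}
\begin{proof}
For a vertex $x$, the absolute value of a coordinate is the factor by which the volume changes when $x$ replaces a vertex of $\Sigma$. This is at most $1$, and the bound extends to $P$ by convexity. Hence an affine function that is nonnegative on $P$ is at most the sum of its values at the vertices of $\Sigma$. That sum is $n+1$ times its value at the barycenter.
\end{proof}

For the rest of the section, let $W=\fw(P)$ and let $F$ be a facet with $\max_Ps_F=W$. Choose affinely independent vertices $v_1,\dots,v_n$ of $F$ and a vertex $v_0$ with $s_F(v_0)=W$. Let $s$ be the slack of the facet $kF$ of $kP$. It has the same linear part as $s_F$. Define
\[
\nu:=(k-n+1)v_1+v_2+\dots+v_n,\qquad \nu':=kv_1,\qquad w:=\lfloor W/N\rfloor,
\]
and let $\cN:=\{\gamma\in\cF:s(\gamma)\ge w\}$. The points $\nu$ and $\nu'$ are distinct lattice points of $kF$. Also $w\ge1$ and $w\ge W/(2N)$.

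\begin{lemma}[An invisible polynomial]\label{lem:invisible}
For any queries of total size less than $N/(2D)$, there is a vector $\delta\in\{-1,0,1\}^{\cN}$ such that
\[
x^\nu+\sum_{\gamma\in\cN}\delta_\gamma x^\gamma
\]
vanishes at every one of them.
\end{lemma}
\begin{proof}
The vectors $v_0-v_1,v_2-v_1,\dots,v_n-v_1$ are a basis of the space parallel to $\aff(P)$. By the definition of slack, for each $j=0,\dots,N-1$ this space contains an integer vector along which $s$ increases by $jw$. Subtracting integer multiples of $v_2-v_1,\dots,v_n-v_1$, we may take it to be
\[
z_j=\frac{jw}W(v_0-v_1)+\sum_{l=2}^nc_{jl}(v_l-v_1),\qquad 0\le c_{jl}<1,
\]
with $z_0=0$.

Let $i\le j$. Put $t=(j-i)w/W\in[0,1)$ and $r_l=c_{jl}-c_{il}\in(-1,1)$. Then
\[
\nu+z_j-z_i=tv_0+\Big(k-n+1-t-\sum_{l=2}^nr_l\Big)v_1+\sum_{l=2}^n(1+r_l)v_l.
\]
The coefficients sum to $k$, and they are nonnegative because $k\ge2n$. So $\nu+z_j-z_i$ belongs to $\cF$ and has slack $(j-i)w$. If $i<j$, it belongs to $\cN$.

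There are $2^N$ polynomials $\sum_{j\in S}x^{\nu+z_j}$ with $S\subseteq\{0,\dots,N-1\}$. By Fact~\ref{fact:few}, two of them agree at all the queries. Their difference, with a suitable sign, is
\[
x^{\nu+z_i}+\sum_{j>i}\delta_jx^{\nu+z_j},\qquad\delta_j\in\{-1,0,1\},
\]
for some $i$. Multiply it by $x^{-z_i}$. Queries have positive coordinates, so the product still vanishes at them. Its first term is $x^\nu$, and its other exponents are distinct points of $\cN$.
\end{proof}

We now define the instances. Set
\[
H:=2^{10}\,16^D|\cF|,\qquad T:=20|\cF|,\qquad \ell:=\lceil\log(15HT)\rceil,\qquad\tau:=\frac1{2^{13}kN\ell}.
\]
Since $|\cF|\le2^{mD}$, we have $\ell=O(mD)$. For $b\in\{0,1\}$ and $X\in\{0,\dots,T-1\}^{\cN}$, define a prior by
\[
p^{b,X}_\alpha:=\begin{cases}16^bH&\text{if }\alpha=\nu,\\ H&\text{if }\alpha=\nu',\\ 1+15HX_\alpha&\text{if }\alpha\in\cN,\\ 1&\text{otherwise.}\end{cases}
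\]
All weights are at most $e^\ell$. Let $c$ be the barycenter of a largest simplex of $kP$, and put
\[
\theta_0:=\frac{\nu+\nu'}2,\qquad\theta:=(1-\tau)\theta_0+\tau c.
\]
By Fact~\ref{fact:simplex}, $\theta$ has depth at least $\tau/(n+1)=\Omega(1/(m^2kDN))$. Its encoding length is polynomial because the points $\nu+z_j$ show that $N\le|\cF|$.

\begin{lemma}[A correct output reveals $b$]\label{lem:reveal}
For each of the two tasks there are disjoint sets $O_0,O_1$ of outputs, not depending on $X$, such that every correct output for $p^{b,X}$ lies in $O_b$.
\end{lemma}
\begin{proof}
Fix $b$ and $X$, and write $G_b=\log(2\cdot4^bH)\le\ell$. Let $u$ be the uniform distribution on $\{\nu,\nu'\}$, so that $\cE(u)=G_b$. Let $\pi$ be the uniform distribution on the vertices of the largest simplex. Then $q=(1-\tau)u+\tau\pi$ has mean $\theta$. Since $\cE$ is concave and nonnegative,
\begin{equation}\label{eq:plow}
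\cE(q)\ge(1-\tau)G_b\ge G_b-2^{-13}.
\end{equation}

For an upper bound, choose a coordinate $i$ with $\nu_i\ne\nu_i'$ and consider the affine function
\[
f(x)=\frac{b\log16}{\nu_i'-\nu_i}\,(x_i-\theta_{0,i})-\frac\ell w\,s(x).
\]
We have $f(\nu')=-f(\nu)=b\log4$. So $\nu$ and $\nu'$ each contribute $4^bH$ to $\sum_\alpha p_\alpha e^{f(\alpha)}$. Any other $\alpha$ satisfies $p_\alpha e^{-\ell s(\alpha)/w}\le1$ and contributes at most $16^D$. Hence
\[
\sum_\alpha p_\alpha e^{f(\alpha)}\le e^{G_b}+2^{-10}H\le e^{G_b}(1+2^{-11}).
\]
Moreover $f(\theta_0)=0$ and $s(c)\le kW\le2kNw$, so
\[
f(\theta)=\tau f(c)\ge-\tau(D\log16+2kN\ell)\ge-3\tau kN\ell=-3\cdot2^{-13}.
\]
Using the linear part of $f$ as a dual solution, we obtain
\begin{equation}\label{eq:pup}
g(\theta)\le\log\sum_\alpha p_\alpha e^{f(\alpha)}-f(\theta)\le G_b+7\cdot2^{-13}.
\end{equation}

By \eqref{eq:plow} and \eqref{eq:pup}, $|g(\theta)-G_b|\le2^{-10}$. A correct estimate is therefore within $1/2+2^{-10}$ of $G_b$. The two intervals are disjoint because $G_1-G_0=\log4>1.38$.

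The same bounds give $g(\theta)-\cE(q)\le2^{-10}$. By Fact~\ref{fact:gap}, $\TV(q^\star,u)\le2^{-11/2}+\tau<0.03$. If $y$ fits the distribution, then $q^y_\nu$ and $q^y_{\nu'}$ both lie in $[1/4,3/4]$. Their ratio $16^be^{\ip y{\nu-\nu'}}$ thus lies in $[1/3,3]$. No $y$ satisfies this for both values of $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that an algorithm has cost less than $N/(2D)$, and fix its random bits. Let $\mathcal T_b(X)$ be its transcript of queries and answers on $p^{b,X}$. For each transcript $\mathcal T$, fix a vector $\delta(\mathcal T)$ given by Lemma~\ref{lem:invisible} for its queries.

Call $X$ {\em interior} if none of its entries is $0$ or $T-1$. A uniformly random $X$ is interior with probability at least $1-2|\cN|/T\ge9/10$. For interior $X$, put $\delta=\delta(\mathcal T_0(X))$ and $X'=X+\delta$. Then $X'\in\{0,\dots,T-1\}^{\cN}$, and
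\[
Z_{p^{1,X'}}(x)-Z_{p^{0,X}}(x)=15H\Big(x^\nu+\sum_{\gamma\in\cN}\delta_\gamma x^\gamma\Big)
\]
vanishes at every query in $\mathcal T_0(X)$. By induction on the queries, $\mathcal T_1(X')=\mathcal T_0(X)$.

The map $X\mapsto X'$ is injective, since $X=X'-\delta(\mathcal T_1(X'))$. It follows that, for uniformly random $X$,
\[
\Pr\big[\text{output on }p^{1,X}\text{ is in }O_0\big]\ \ge\ \Pr\big[\text{output on }p^{0,X}\text{ is in }O_0\big]-\frac1{10}.
\]
Average over the random bits. If the algorithm were correct, Lemma~\ref{lem:reveal} would make the left side at most $1/3$ and the right side at least $2/3-1/10$. This is a contradiction.
\end{proof}

\section{Approximate counting oracles}\label{sec:approx}

\begin{theorem}[Complexity with an approximate oracle]\label{thm:approx}
Let $P\subseteq[0,d]^m$ be a full-dimensional lattice polytope, $m\ge2$, and let $M=\fc(P)$.
\begin{enumerate}
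\item For any support with convex hull $P$, an $\eps$-optimal solution of \eqref{eq:dual} and its value can be computed with an approximate oracle. The time is polynomial in $m,d,L,M,1/\eps$ and the encoding length of $\theta$.
\item Let $\rho=C(m+d)$ for a sufficiently large absolute integer $C$, and let $k=\rho^7$. Estimating the entropy on $kP\cap\Z^m$ with an approximate oracle requires cost at least $M^{1/3}/\rho^8$. This holds with $L$ and the encoding length of $\theta$ bounded by $\poly(\rho)$.
\end{enumerate}
\end{theorem}

Part 1 is essentially contained in \cite{SV14,SV19}. We include the argument for completeness.

\begin{proof}[Proof of part 1]
The vector $y^\circ$ in Lemma~\ref{lem:osc} is a combination of $m$ primitive facet normals with coefficients at most $\Delta$. So with $\Delta=\log(8Z/\eps)$ there is an $\eps/4$-optimal point of norm at most $R'=m^{3/2}M\Delta$.

On a ball of radius $O(R')$, one query gives $h_\theta(y)$ within $\delta$ at cost $\poly(m,d,R',1/\delta)$. The second partial derivatives of $h_\theta$ are at most $d^2$. Forward differences with step $\sqrt\delta/d$ therefore give each first partial derivative within $3d\sqrt\delta$. Choose $\delta$ so that the error in the gradient has norm at most $\eps/(8R')$. Since $\|\nabla h_\theta\|\le d\sqrt m$, projected gradient descent with averaging on the ball of radius $R'$ reaches an $\eps$-optimal point in $O(md^2R'^2/\eps^2)$ steps.
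\end{proof}

\begin{proof}[Proof of part 2]
If $\fw(P)\ge M^{1/3}$, apply Theorem~\ref{thm:lower}, as an exact oracle is also an approximate one. So assume $\fw(P)<M^{1/3}$. Let $\cF=kP\cap\Z^m$.

\parag{A thin direction.}
Let $v_0,\dots,v_m$ span a largest simplex of $P$, and let $U$ have columns $v_i-v_0$. Take a primitive facet normal $a$ with $\|a\|_\infty=M$. The entries of $U^\top a$ are at most $\fw(P)$ in absolute value. So the least singular value of $U$ is at most
\[
\sigma:=\sqrt m\,M^{-2/3},
\]
and there is a unit vector $\zeta$ with $\|U\zeta\|\le\sigma$. By Cramer's rule we also have $M\le(md)^m$.

\parag{Two priors.}
Set
\[
s=\rho^2,\qquad r=\rho^5,\qquad K=\rho r,\qquad H=e^{r^2/s}=e^{\rho^8},\qquad\theta=kv_0+KU\mathbf 1.
\]
Write points as $\theta+Uz$. Since $(m+1)K\le k$, every integer $z$ with $\|z\|_1\le K$ gives a point of $\cF$. By Fact~\ref{fact:simplex}, every point of $kP$ has $\|z\|_\infty\le2k$.

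Let $\mu_0=0$ and $\mu_1=2r\zeta$. For $b\in\{0,1\}$ put
\[
\phi_b(z):=He^{-\|z-\mu_b\|^2/s}.
\]
The prior $p^b$ gives weight $1$ to each point of $\cF$, plus $\lfloor\phi_b(z)\rfloor$ to $\theta+Uz$ for $z\in\Z^m$. The extra weight is zero unless $\|z-\mu_b\|\le r$. In that case $\|z\|_1\le3\sqrt mr\le K$, so the prior is supported on $\cF$.

\parag{The entropies differ.}
For $p^0$, the point mass at $\theta$ shows that $g(\theta)\ge\log H$. For $p^1$, points with extra weight have $\ip\zeta z\ge r$, and all points have $\ip\zeta z\ge-2\sqrt mk$. A distribution with mean $\theta$ must therefore put mass at least $r/(r+2\sqrt mk)\ge\rho^{-3}$ on points of weight $1$. Hence, for $p^1$,
\[
g(\theta)\le\log|\cF|+(1-\rho^{-3})\log(2H)\le\log H-\rho^5+\log(2|\cF|)\le\log H-2.
\]
The last step uses $|\cF|\le(kd+1)^m$.

\parag{The partition functions nearly agree.}
Let $x$ be a query, let $y_i=\log x_i$, and let $\xi=U^\top y$. We claim that
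\begin{equation}\label{eq:close}
\Big|\log\frac{Z_{p^1}(x)}{Z_{p^0}(x)}\Big|\le|\ip\xi{\mu_1}|+e^{-s}.
\end{equation}
Write $e^{-\ip y\theta}Z_{p^b}(x)=S+S_b$, where
\[
S=\sum_{\alpha\in\cF}e^{\ip y{\alpha-\theta}},\qquad S_b=\sum_{z\in\Z^m}\lfloor\phi_b(z)\rfloor e^{\ip\xi z}.
\]

{\em Case 1: $\|\xi\|\ge r/(4s)$.} The points $z=\pm Ke_i$ give $S\ge e^{K\|\xi\|_\infty}\ge e^{12r\|\xi\|}$. Also $S_b\le(3r)^mHe^{3r\|\xi\|}$. Since $r\|\xi\|\ge\frac14\log H$, we get
\[
S_b/S\le(3r)^mH^{-5/4}\le e^{-s}
\]
for both $b$. This proves \eqref{eq:close}.

{\em Case 2: $\|\xi\|<r/(4s)$.} For $t\ge s$ and $c\in\R$, Poisson summation gives
\[
\sum_{j\in\Z}e^{-(j-c)^2/t}=\sqrt{\pi t}\,\Big(1+2\sum_{j\ge1}e^{-\pi^2tj^2}\cos2\pi jc\Big).
\]
Completing the square in each coordinate, we obtain for every $\mu\in\R^m$
\begin{equation}\label{eq:poisson}
\sum_{z\in\Z^m}e^{-\|z-\mu\|^2/t+\ip\xi z}=(1\pm e^{-8s})\,(\pi t)^{m/2}\,e^{\ip\xi\mu+t\|\xi\|^2/4}.
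\end{equation}
With $t=s$, this evaluates $S_b$ without the rounding. The rounding error satisfies $\phi_b-\lfloor\phi_b\rfloor\le\sqrt{\phi_b}$. By \eqref{eq:poisson} with $t=2s$, its relative contribution is at most
\[
2^mH^{-1/2}e^{s\|\xi\|^2/4}\le2^mH^{-1/2+1/64}\le e^{-8s}.
\]
Thus $S_b=(1\pm3e^{-8s})\,H(\pi s)^{m/2}e^{s\|\xi\|^2/4}\,e^{\ip\xi{\mu_b}}$, and $|\log(S_1/S_0)|\le|\ip\xi{\mu_1}|+e^{-s}$. Adding $S$ to both terms only moves the ratio towards $1$. This proves \eqref{eq:close}.

\parag{Conclusion.}
Suppose that the cost is at most $B=M^{1/3}/\rho^3$. Every query then has $\|y\|\le\size(x)\le B$ and $u\le B$. Moreover
\[
|\ip\xi{\mu_1}|=2r|\ip y{U\zeta}|\le2r\sigma B=\frac{2\sqrt m}{\rho B}\le\frac1{4B},\qquad e^{-s}\le\frac1{4B},
\]
where the last bound uses $B\le M\le(md)^m$. By \eqref{eq:close}, the number $Z_{p^0}(x)$ is a valid answer under both priors. If the oracle always gives this answer, the algorithm behaves identically on two instances whose entropies differ by at least $2$. It cannot succeed on both.
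\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:class}]
The algorithms are Theorem~\ref{thm:upper} and part 1 of Theorem~\ref{thm:approx}, applied to $kP_m$. Conversely, suppose that a polynomial time algorithm exists. For an exact oracle, Theorem~\ref{thm:lower} with $k=2m$ and $N=\fw(P_m)$ gives instances of size $\poly(m)$ that require cost $\fw(P_m)/\poly(m)$. Hence $\fw(P_m)\le\poly(m)$. For an approximate oracle, part 2 of Theorem~\ref{thm:approx} bounds $\fc(P_m)$ in the same way.
\end{proof}

\section{Lower bounds in the 0-1 regime}\label{sec:01}

In this section $p\equiv1$, and $Z_S$ denotes the partition function of a set $S$. Let $N=2^n$. We identify $a\in\{0,\dots,N-1\}$ with its binary expansion in $\{0,1\}^n$, and write $\bar a=N-1-a$ for its complement.

\begin{theorem}[Counting does not imply optimization]\label{thm:01}
For all sufficiently large $n$, each of the following requires cost more than $10^{-5}\cdot2^n$ with an exact oracle.
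\begin{enumerate}
\item For $\cF\subseteq\{0,1\}^m$ with $m=3n+1$ and $\theta=(\frac12,\dots,\frac12)\in\conv(\cF)$: approximating $g(\theta)$ within $m/20$, or fitting the distribution.
\item For $S\subseteq\{0,1\}^{2n}$: deciding whether $(\frac12,\dots,\frac12)\in\conv(S)$.
\item For $S\subseteq\{0,1\}^{2n}$: deciding whether the linear function $(a,b)\mapsto a-b$ is nonnegative at some point of $S$.
\end{enumerate}
\end{theorem}

Let $X=(X_{ab})_{0\le a<b<N}$ be independent uniform bits, and let $I=\{1,\dots,N/2-1\}$. Define random subsets of $\{0,1\}^{2n}$ by
\[
S_0:=\{(a,b):a<b,\ X_{ab}=1\},\qquad S_i:=S_0\cup\{(i,i),(\bar\imath,\bar\imath)\}\quad(i\in I).
\]
Write $\Pr_i$ for probabilities when the oracle is $Z_{S_i}$.

\begin{lemma}[The diagonal is hidden]\label{lem:diag}
Let $n$ be sufficiently large. For every algorithm of cost at most $B=10^{-5}N$ and every set $O$ of outputs,
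\[
\frac1{|I|}\sum_{i\in I}\Pr\nolimits_i[\text{output}\in O]\ \ge\ \Pr\nolimits_0[\text{output}\in O]-\frac1{10}.
\]
\end{lemma}
\begin{proof}
By averaging, we may assume that the algorithm is deterministic.

\parag{A fixed list of queries.}
Let $Q$ be a list of queries $(x,x')\in\Q^n_{>0}\times\Q^n_{>0}$ of total size at most $B$. Let $w_b$ be the vector of values of the monomial $x'^{\,b}$ along $Q$. The {\em row sums} of a set $S$ are
\[
\sigma_a=\sum_{b:\,(a,b)\in S}w_b.
\]
They determine the answers to $Q$. For $S_0$ the row sums are independent. Let $\pi_a$ be the law of $\sigma_a$, and let $\pi_a'$ be its translate by $w_a$. For $S_i$ the row sums are again independent, with $\pi'_a$ in place of $\pi_a$ for $a\in\{i,\bar\imath\}$.

Since $\pi_a$ is the law of a random subset sum of $w_{a+1},\dots,w_{N-1}$, we have $\pi_{a-1}=\frac12(\pi_a+\pi'_a)$. We use this formula to define $\pi_{-1}$ as well. Put $t_a=\TV(\pi_a,\pi_a')$ and let $\mathcal H$ denote Shannon entropy. As $\mathcal H(\pi'_a)=\mathcal H(\pi_a)$, Pinsker's inequality gives
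\[
\mathcal H(\pi_{a-1})-\mathcal H(\pi_a)=\tfrac12\KL(\pi_a,\pi_{a-1})+\tfrac12\KL(\pi'_a,\pi_{a-1})\ge\tfrac12t_a^2.
\]
The left sides telescope, and $\mathcal H(\pi_{-1})\le B\log4$ by Fact~\ref{fact:few}. Therefore $\sum_at_a^2\le3B$, and
\[
\sum_at_a\le\sqrt{3BN}\le N/100.
\]

\parag{All lists at once.}
With $\sigma_a$ the row sums of $S_0$, define
\[
\lambda_a(Q,X):=\max\Big\{0,\ 1-\frac{\pi_a'(\sigma_a)}{\pi_a(\sigma_a)}\Big\}.
\]
For fixed $Q$ these are independent random variables in $[0,1]$ with means $t_a$. By Hoeffding's inequality, their sum exceeds $N/50$ with probability at most $e^{-2N/10^4}$.

A list $Q$ is a sequence of nonempty binary strings of total length at most $B$, so there are at most $4^B$ lists. By a union bound, with probability $1-o(1)$ over $X$,
\begin{equation}\label{eq:allQ}
\sum_a\lambda_a(Q,X)\le N/50\qquad\text{for every list }Q.
\end{equation}

\parag{Adaptive queries.}
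Fix a complete transcript $\mathcal T$ of the algorithm, with list of queries $Q$. The algorithm produces $\mathcal T$ exactly when the oracle gives the recorded answers on $Q$. This event depends only on the row sums for $Q$. Comparing the two product laws of these sums, we get
\[
\Pr\nolimits_i[\mathcal T]\ \ge\ \mathbb E_0\big[\mathbf 1_{\mathcal T}\,(1-\lambda_i)(1-\lambda_{\bar\imath})\big]\ \ge\ \mathbb E_0\big[\mathbf 1_{\mathcal T}\,(1-\lambda_i-\lambda_{\bar\imath})\big],
\]
where $\lambda_a=\lambda_a(Q,X)$. Sum over the transcripts with output in $O$, and average over $i\in I$. The pairs $\{i,\bar\imath\}$ are disjoint. So by \eqref{eq:allQ} the total loss is at most
\[
\frac{N/50+o(N)}{N/2-1}<\frac1{10}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:01}]
By Lemma~\ref{lem:diag}, no algorithm of the stated cost distinguishes $S_0$ from the sets $S_i$ with success probability $2/3$. We show that each task would do so.

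The function $a-b$ is at most $-1$ on $S_0$. It vanishes at $(i,i)$, at $(\bar\imath,\bar\imath)$, and at their midpoint $(\frac12,\dots,\frac12)$. This proves parts 2 and 3.

For part 1, let $A=\{\mathbf 0,\mathbf 1\}\subseteq\{0,1\}^{3n}$. For $S=S_0$ or $S=S_i$, put
\[
\cF=\big(S\times\{0,1\}^n\times\{1\}\big)\ \cup\ \big(A\times\{0,1\}\big).
\]
The union is disjoint and $\theta\in\conv(\cF)$. A query to $Z_\cF$ can be answered with one query to $Z_S$ of no greater size.

Every point of $\cF$ has $a\le b$, and $\theta$ satisfies this with equality. So a distribution with mean $\theta$ is supported on points with $a=b$. It also gives mass $1/2$ to each value of the last coordinate. Subject to these two conditions alone, the entropy is largest when the distribution is uniform on each of the two parts. That distribution has mean $\theta$, because both parts are closed under complementing the first $3n$ coordinates. Hence it is $q^\star$.

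The parts have sizes $2$ and $2$ for $S_0$, and sizes $2$ and $2+2N$ for $S_i$. The corresponding values of $g(\theta)$ are
\[
\log4\qquad\text{and}\qquad\log4+\tfrac12\log(N+1).
\]
For large $n$ they differ by more than $m/10$. So an approximation within $m/20$ distinguishes the two cases.

Finally, in both cases $e^{y_m}=q^y(A\times\{1\})/q^y(A\times\{0\})$. Suppose that $y$ fits the distribution. For $S_0$ this ratio is at least $0.4/0.6$. For $S_i$ it is at most $(0.1+1/N)/0.4<1/2$. So $y$ also distinguishes the two cases.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABKM} E.~Allender, P.~B\"urgisser, J.~Kjeldgaard-Pedersen, and P.~B.~Miltersen. On the complexity of numerical analysis. {\em SIAM J. Comput.}, 38(5), 2009.

\bibitem{AGMOS} A.~Asadpour, M.~X.~Goemans, A.~Madry, S.~Oveis Gharan, and A.~Saberi. An $O(\log n/\log\log n)$-approximation algorithm for the asymmetric traveling salesman problem. In {\em SODA}, 2010.

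\bibitem{Bar} A.~Barvinok. {\em Combinatorics and Complexity of Partition Functions}. Springer, 2016.

\bibitem{BLNW} P.~B\"urgisser, Y.~Li, H.~Nieuwboer, and M.~Walter. Interior-point methods for unconstrained geometric programming and scaling problems. arXiv:2008.12110, 2020.

\bibitem{FR} C.~Franks and P.~Reichenbach. Barriers for recent methods in geodesic optimization. In {\em CCC}, 2021.

\bibitem{GKM} P.~Gopalan, A.~Klivans, R.~Meka, D.~\v{S}tefankovi\v{c}, S.~Vempala, and E.~Vigoda. An FPTAS for \#Knapsack and related counting problems. In {\em FOCS}, 2011.

\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. {\em Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{Det} Iterative rounding for determinant maximization and real stable polynomials. arXiv:2612.11506, 2026.

\bibitem{JSV} M.~Jerrum, A.~Sinclair, and E.~Vigoda. A polynomial-time approximation algorithm for the permanent of a matrix with nonnegative entries. {\em J. ACM}, 51(4), 2004.

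\bibitem{KL} V.~Kaibel and A.~Loos. Finding descriptions of polytopes via extended formulations and liftings. In {\em Progress in Combinatorial Optimization}. Wiley, 2011.

\bibitem{KKO} A.~R.~Karlin, N.~Klein, and S.~Oveis Gharan. A (slightly) improved approximation algorithm for metric TSP. In {\em STOC}, 2021. arXiv:2007.01409.

\bibitem{LV} J.~Leake and N.~K.~Vishnoi. On the computability of continuous maximum entropy distributions with applications. In {\em STOC}, 2020. arXiv:2004.07403.

\bibitem{LNW} Y.~Li, H.~L.~Nguyen, and D.~P.~Woodruff. Turnstile streaming algorithms might as well be linear sketches. In {\em STOC}, 2014.

\bibitem{MR} D.~Micciancio and O.~Regev. Worst-case to average-case reductions based on Gaussian measures. {\em SIAM J. Comput.}, 37(1), 2007.

\bibitem{MNSW} P.~B.~Miltersen, N.~Nisan, S.~Safra, and A.~Wigderson. On data structures and asymmetric communication complexity. {\em J. Comput. Syst. Sci.}, 57(1), 1998.

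\bibitem{MVV} K.~Mulmuley, U.~V.~Vazirani, and V.~V.~Vazirani. Matching is as easy as matrix inversion. {\em Combinatorica}, 7(1), 1987.

\bibitem{SV14} M.~Singh and N.~K.~Vishnoi. Entropy, optimization and counting. In {\em STOC}, 2014. arXiv:1304.8108.

\bibitem{SV19} D.~Straszak and N.~K.~Vishnoi. Maximum entropy distributions: bit complexity and stability. In {\em COLT}, 2019. arXiv:1711.02036.

\bibitem{Sul} S.~Sullivant. Compressed polytopes and statistical disclosure limitation. {\em Tohoku Math. J.}, 58(3), 2006.

\end{thebibliography}

\appendix

\section{Example where approximate counting is easy and max-entropy is NP-hard}\label{app:np}

For approximate counting, the separation also holds for an explicit family, unless $\mathrm P=\mathrm{NP}$.

\begin{theorem}[Knapsack supports]
For $a\in\Z^m$ with $\sum_ia_i=0$, let $\cF=\{\alpha\in\{0,1\}^m:\ip a\alpha\le0\}$, let $p\equiv1$, and let $\theta=(\frac12,\dots,\frac12)$. An approximate oracle for $\cF$ can be implemented in deterministic polynomial time. However, it is NP-hard to approximate $g(\theta)$ within $1/3$.
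\end{theorem}
\begin{proof}
The oracle is the dynamic program for approximate knapsack counting; compare \cite{GKM}. Let $f_j(t)$ be the sum of $x^\alpha$ over all $\alpha\in\{0,1\}^j$ with $\sum_{i\le j}a_i\alpha_i\le t$. Then $Z_p(x)=f_m(0)$ and
\[
f_j(t)=f_{j-1}(t)+x_jf_{j-1}(t-a_j).
\]
These are nondecreasing step functions, with nonzero values between $2^{-\size(x)}$ and $2^{m+\size(x)}$. After each step, round the nonzero values down to powers of $1+1/(2mu)$. Each function then has polynomially many steps, and the final relative error is at most $1/u$.

Since $\ip a\theta=0$, a distribution with mean $\theta$ is supported on the solutions of $\ip a\alpha=0$. This set contains $\mathbf 0$ and is closed under complementation. So the uniform distribution on it has mean $\theta$, and $g(\theta)$ is the logarithm of its size.

Now take a subset sum instance with positive integers $w_1,\dots,w_r$ and a target $0<t<\sum_iw_i$. Let
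\[
a=\Big(w_1,\dots,w_r,\,-t,\ t-\sum_iw_i\Big).
\]
If no subset sums to $t$, the only solutions are $\mathbf 0$ and $\mathbf 1$, and $g(\theta)=\log2$. Otherwise $g(\theta)\ge\log4$. These values differ by more than $2/3$.
\end{proof}

\end{document}
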